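\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{hypH}{Hypothesis H}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wH}{\widehat H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}

\title[Existence of ASD connections]{Existence of ASD connections on $4$-manifolds with arbitrary cylindrical ends}
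\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct irreducible anti-self-dual $\SU(2)$-connections on every oriented $4$-manifold with cylindrical ends, for every asymptotically cylindrical metric. For the ends considered by Duncan and Hambleton, every charge $\ell\ge b^++1$ occurs, whatever the value of $b^+$, and so does every power of two $\ell\ge b^+/2+1$. For general ends we add a correction given by the nullity of the intersection form, and we show by example that a correction is needed. The results also improve Taubes' bounds for closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Taubes \cite{T82,T84} produced anti-self-dual (ASD) connections on closed $4$-manifolds by grafting concentrated instantons onto the trivial connection. The construction is obstructed by the self-dual harmonic forms, so it requires a second Chern number that is large compared with $b^+$. On a manifold with cylindrical ends there is a second difficulty: the trivial connection on the $3$-manifold at infinity is degenerate as soon as that manifold has positive first Betti number. Duncan and Hambleton \cite{DH} overcame this difficulty for $b^+\le 1$ and for two classes of $3$-manifolds. In this paper we remove both restrictions.

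Let $X=X_0\cup([0,\infty)\times N)$ be a connected, oriented $4$-manifold, where $X_0$ is compact with boundary $N$. The $3$-manifold $N$ may be disconnected or empty. Let $g$ be a smooth metric that is \emph{asymptotically cylindrical}: on the end it differs from a product metric $g_0=dt^2+g_N$ by $O(e^{-\mu t})$ in $C^1$, for some $\mu>0$. An \emph{instanton of charge $\ell$} is a smooth ASD connection $A$ on a principal $\SU(2)$-bundle over $X$ with
$$\int_X|F_A|^2\,d\mathrm{vol}=8\pi^2\ell ,$$
where $|\xi|^2=-\mathrm{tr}\,\xi^2$ on $\mathfrak{su}(2)$. We write $b^+(X)$ and $b^0(X)$ for the positive index and the nullity of the intersection form on $H_2(X;\R)$.

According to \cite[Theorem A]{DH}, there are irreducible instantons of every charge $\ell\ge b^+(X)+1$, provided that $b^+(X)\le1$ and that $N$ is connected and is either a circle bundle over a surface with positive Euler class or has $b_1(N)\le 1$. Our main result is the following.

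\begin{mainthm}\label{thm:A}
For any $(X,g)$ as above, set
$$b=b^+(X)+\max(b^0(X)-1,\,0).$$
Then $X$ admits an irreducible instanton of charge $\ell$ whenever
\begin{itemize}
\item[(i)] $\ell$ is an integer with $\ell\ge b+1$; or
\item[(ii)] $\ell$ is a power of two with $\ell\ge b/2+1$.
\end{itemize}
If each component of $N$ is a circle bundle over a surface with positive Euler class or has first Betti number at most one, then the same holds with $b=b^+(X)$.
\end{mainthm}

This is proved in Section \ref{sec:exist}, as a consequence of the more precise Theorem \ref{thm:general}. The case $N=\emptyset$ deserves its own statement.

\begin{mainthm}\label{thm:B}
Let $X$ be a closed, connected, oriented $4$-manifold with any Riemannian metric. The $\SU(2)$-bundle with $c_2=\ell$ carries an irreducible ASD connection if $\ell\ge b^+(X)+1$, and also if $\ell$ is a power of two with $\ell\ge b^+(X)/2+1$.
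\end{mainthm}

It is natural to ask whether the bound $\ell\ge b^+(X)+1$ holds with no hypothesis on $N$. It does not.

\begin{mainthm}\label{thm:C}\mbox{}
\begin{itemize}
\item[(a)] There is an asymptotically cylindrical $(X,g)$ with $N=T^3$, $b^+(X)=0$ and $b^0(X)=3$ that has no instanton of charge $1$. On this manifold Theorem \ref{thm:A} gives every charge $\ell\ge2$, and so is optimal.
\item[(b)] For $b^+=0,1,2,3$, Theorem \ref{thm:B} gives every charge $\ell\ge1,2,2,4$, respectively. None of these four thresholds can be lowered.
\end{itemize}
\end{mainthm}

\begin{remark}
(a) For closed manifolds, the bound in \cite[Theorems 1.1 and 1.2]{T84} grows like $\frac43b^+$ for generic metrics, and is no better for arbitrary ones. For Hodge metrics on algebraic surfaces there are independent constructions of stable bundles, such as \cite{G}, which we do not claim to improve.

\smallskip
(b) The leading term of our obstruction map is the one found by Taubes \cite{T84} and Donaldson \cite{D86}; Donaldson studied its zeros in detail for $b^+\le2$ and $\ell=b^++1$. Our parametrix follows \cite[Section 7.2]{DK}. The idea of cancelling part of the obstruction by varying the limit along the center manifold of Morgan, Mrowka and Ruberman \cite{MMR} is taken from \cite{DH}. We treat this variation as one more finite-dimensional parameter, which lets us solve the ASD equation directly. The modified ASD equation of \cite{MMR,DH} appears only in Section \ref{sec:mASD}.

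\smallskip
(c) The main new ingredients are in Section \ref{sec:zeros}. For (i), we give up transversality and find zeros of the leading term that may be degenerate but have non-zero degree. For (ii), we use only the $\SO(3)$-equivariance of the obstruction map, and prove a Borsuk--Ulam theorem for an explicit family of configurations. These families are the classical cycles behind the homology operations on iterated loop spaces, which were applied to instantons on $S^4$ by Boyer and Mann \cite{BoM}.

\smallskip
(d) We do not determine the optimal threshold for large $b^+$ or $b^0$; see Section \ref{sec:open}.
\end{remark}

\tableofcontents

\section{Background on cylindrical ends}

We identify $\fg=\mathfrak{su}(2)$ with $\mathrm{Im}\,\mathbb H=\R^3$. Constant gauge transformations then act on $\fg$-valued forms through $\SO(3)$. We extend $t$ by zero over $X_0$, and give $L^p_{k,\delta}$ the norm $\sum_{j\le k}\|e^{\delta t}\nabla^jf\|_{L^p}$.

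\subsection{The obstruction space}\label{sec:linear}

Fix a sufficiently small $\delta>0$, with $2\delta<\mu$. We use the following standard facts; see \cite{LM}, \cite[Section 4]{APS} and \cite[Chapter 3]{D02}. On real-valued forms, the operator
$$d^+\colon L^2_{1,\delta}(\Lambda^1)\longrightarrow L^2_\delta(\Lambda^+)$$
has closed range of finite codimension. The annihilator of its range is the space $\wH$ of closed self-dual forms in $L^2_{-\delta}$. Each $\omega\in\wH$ is bounded, and is asymptotic to $dt\wedge v+*_Nv$ for a harmonic $1$-form $v$ on $N$. Those with $v=0$, that is, with $[\omega|_N]=0$, lie in $L^2$ and form a subspace of dimension $b^+(X)$.

Let $\mathcal K$ be the image of $H^2(X;\R)\to H^2(N;\R)$. It is dual to the image of $H_2(N;\R)$ in $H_2(X;\R)$, which is the radical of the intersection form. Hence $\dim\mathcal K=b^0(X)$.

\begin{lemma}\label{lem:uc}
A non-zero element of $\wH$ is non-zero on an open dense set. Two linearly independent elements of $\wH$ are pointwise independent on an open dense set.
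\end{lemma}

\begin{proof}
The first statement is unique continuation for harmonic forms. For the second, suppose $\omega'=f\omega$ on a ball where $\omega\ne0$. Then $df\wedge\omega=0$. A non-zero self-dual form is non-degenerate, so $f$ is constant, and $\omega'=f\omega$ on all of $X$.
\end{proof}

Fix disjoint open balls $\Omega,\Omega'$ in the interior of $X_0$. Define $p\colon L^2_\delta(\Lambda^+)\to\wH^*$ by $(p\xi)(\omega)=\int_X\omega\wedge\xi$. By Lemma \ref{lem:uc}, $p$ has a right inverse $\sigma$ whose values are smooth forms supported in $\Omega'$. There is then a bounded operator $P_0\colon L^2_\delta\to L^2_{1,\delta}\subseteq L^4_\delta$ with
\begin{equation}\label{eq:P0}
d^+P_0=1-\sigma p .
\end{equation}
We use the same letters for these operators tensored with $\fg$.

\subsection{Families of connections on the end}\label{sec:ends}

Suppose for the moment that $N$ is connected. We recall the center manifold of the trivial connection from \cite[Lemma 2.5.1 and Corollary 5.1.4]{MMR}; see also \cite[Section 2.1.1]{DH}. It is an $\SO(3)$-invariant $C^2$-submanifold $\cZ$ of the space of coclosed $L^2_2$ connection forms $a$ on $N$. It is a graph over a small ball of harmonic $\fg$-valued $1$-forms $z$, with $a=z+O(|z|^2)$. There is an equivariant map $a\mapsto\Theta(a)\in L^2_2(N;\fg)$, vanishing to second order at $0$, such that
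$$\Xi(a)=-*F_a+d_a\Theta(a)$$
is tangent to $\cZ$. If $a(t)$ is a flow line of $\Xi$, then $a(t)+\Theta(a(t))\,dt$ is ASD for the product metric. We take $\cZ$ so small that the Chern--Simons function vanishes on its flat connections.

\begin{hypH}
Every neighborhood $U$ of $0$ in $\cZ$ contains a neighborhood of $0$ whose points flow under $\Xi$, within $U$, to flat connections.
\end{hypH}

This is the form in which Hypothesis H is used in \cite[Section 6.4]{DH}. The statement there asks only for convergence to a nearby flat connection; the {\L}ojasiewicz--Simon inequality then bounds the length of the flow line by a positive power of its initial Chern--Simons value, which gives the form above. Circle bundles over surfaces with positive Euler class satisfy Hypothesis H, by \cite[Corollary 13.2.2]{MMR} as applied in \cite[Section 6.4]{DH}.

Now let $N$ have components $N_j$. A finite-dimensional space $W=\bigoplus_jW_j$ of closed real $1$-forms on $N$, with $W_j$ supported on $N_j$, is \emph{admissible} if for each $j$ one of the following holds:
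\begin{itemize}
\item[(W1)] $w\wedge w'=0$ for all $w,w'\in W_j$ (for instance, $\dim W_j\le1$);
\item[(W2)] $N_j$ satisfies Hypothesis H, and $W_j$ is its space of harmonic $1$-forms.
\end{itemize}

\begin{lemma}\label{lem:ends}
Let $W$ be admissible and $\eta>0$. For $h$ in a small ball about $0$ in $W\otimes\fg$, there are continuous, locally $L^2_1$ connection forms $\alpha(h)$ on $[0,\infty)\times N$ with the following properties. They are $\SO(3)$-equivariant in $h$; the forms $\alpha(h)$ and $F_{\alpha(h)}$ are continuous in $h$, in $C^0_{loc}$ and $L^2_{loc}$ respectively; and
\begin{itemize}
\item[(E1)] $\alpha(h)$ is ASD for $g_0$ and has finite energy, and its Chern--Simons integral over $\{t\}\times N$ tends to $0$ as $t\to\infty$;
\item[(E2)] $|\alpha(h)|\le\min(\eta,\,C|h|e^{\eta t})$ and $\|F_{\alpha(h)}\|_{L^2(\{t\}\times N)}\le C|h|^2e^{2\eta t}$;
\item[(E3)] $\alpha(h)=h+O(|h|^2)$ uniformly on $[0,1]\times N$.
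\end{itemize}
\end{lemma}

\begin{proof}
We work on one component at a time. In case (W1) take $\alpha(h)=h$, which is flat and has zero Chern--Simons integral.

In case (W2), let $a(t)$ be the flow line with $z(0)=h$, and set $\alpha(h)=a+\Theta(a)\,dt$. The harmonic part of $\Xi(a)$ is that of $-*(a\wedge a)+[a,\Theta(a)]$, so $|\dot z|\le C|z|^2$. By Hypothesis H, $\sup_t|z(t)|$ is as small as we like when $h$ is small. Gronwall's inequality then gives $|z(t)|\le|h|e^{\eta t}$, and $z(t)=h+O(|h|^2)$ for $t\le1$. Since $L^2_2(N)\subseteq C^0(N)$, we have $\alpha(h)=z+O(|z|^2)$ pointwise. The curvature $F_a+dt\wedge(\dot a-d_a\Theta(a))$ is $O(|z|^2)$ in $L^2(N)$. This proves (E2) and (E3). The flow line converges to a flat connection in $\cZ$, and the energy of an ASD connection on $[0,t]\times N$ is a difference of Chern--Simons integrals. This proves (E1).
\end{proof}

\subsection{The standard instanton}

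On $\R^4=\mathbb H$, with $r=|x|$, the instanton of charge one is given in singular gauge by
$$I=\frac{\mathrm{Im}(x\,d\bar x)}{r^2(1+r^2)} .$$
It extends to a smooth ASD connection on the bundle over $S^4$ with $c_2=1$. Its curvature has size $O((1+r^2)^{-2})$, and has rank three at each point as a map $\Lambda^2\to\fg$.

Identify $\Lambda^+\R^4$ with $\R^3$ using $\omega_1=dx_0\wedge dx_1+dx_2\wedge dx_3$ and its cyclic permutations. Then $dx\wedge d\bar x=-2(\omega_1i+\omega_2j+\omega_3k)$. If $v$ is a constant self-dual form, then $v\wedge F_I=0$, and two applications of Stokes' theorem give
\begin{equation}\label{eq:moment}
\int_{\R^4}v\wedge I\wedge I=-\lim_{s\to\infty}\int_{r=s}v\wedge I=-\lim_{s\to\infty}s^{-4}\int_{r\le s}v\wedge dx\wedge d\bar x=2\pi^2v .
\end{equation}

The operator $d_I^+$ is surjective on $S^4$ \cite{AHS}. By conformal invariance it has a right inverse $P$ on $\R^4$, with values in $L^2_1(S^4)$, such that
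\begin{equation}\label{eq:P}
\|P\xi\|_{L^4}+\|d_IP\xi\|_{L^2}\le C\|\xi\|_{L^2}.
\end{equation}
These norms are invariant under dilations.

\section{Gluing concentrated instantons}\label{sec:glue}

\subsection{Set-up for gluing}

Fix an oriented orthonormal frame over $\Omega$. It provides normal coordinates at each $x\in\Omega$, and lets us regard $\omega(x)$ as a vector in $\R^3$ for $\omega\in\wH$. Let
$$\cC=\{\lambda^2\rho\mid\lambda>0,\ \rho\in\SO(3)\}\subseteq\Hom(\R^3,\R^3).$$
Let $Y_\ell$ be the space of unordered configurations $y=\{(x_i,M_i)\}_{i=1}^\ell$, where the $x_i\in\Omega$ are distinct and $M_i\in\cC$. The group $\SO(3)$ acts on $Y_\ell$ by multiplying all the $M_i$ on the left.

Fix an admissible $W$, and a smooth function $\chi(t)$ that vanishes near $t=0$ and equals $1$ for $t\ge1$. Define maps $\Phi$ and $L$ from $Y_\ell$ and $W\otimes\fg$ to $\Hom(\wH,\fg)$ by
$$\Phi(y)(\omega)=\sum_iM_i\,\omega(x_i),\qquad (Lh)(\omega)=\int_X\omega\wedge d\chi\wedge h=\pm\int_N\omega\wedge h .$$

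\subsection{The obstruction map}

\begin{theorem}\label{thm:glue}
Let $K\subseteq Y_\ell$ be compact, and let $D\subseteq W\otimes\fg$ be a closed ball about $0$. For all small $\eps>0$ there is a continuous map $\Psi_\eps\colon K\times D\to\Hom(\wH,\fg)$ with the following properties.
\begin{itemize}
\item[(a)] If $\Psi_\eps$ has a zero, then $X$ admits an irreducible instanton of charge $\ell$.
\item[(b)] As $\eps\to0$, $\Psi_\eps(y,h)\to2\pi^2\Phi(y)+Lh$ uniformly.
\item[(c)] If $K$ is $\SO(3)$-invariant, then $\Psi_\eps$ is equivariant.
\end{itemize}
\end{theorem}

\begin{proof}
Constants are independent of $\eps$ and of $(y,h)\in K\times D$. Choose $r_0>0$ so that, for all $y\in K$, the balls of radius $2r_0$ about the $x_i$ are disjoint normal coordinate balls in $\Omega$. Write $M_i=\lambda_i^2\rho_i$. On the $i$th ball, let $I_i$ be the pull-back of $I$ under $x\mapsto x/(\eps\lambda_i)$, rotated by $\rho_i$. Let $\chi_i$ be a fixed radial cutoff function, equal to $1$ for $r\le r_0$ and supported in this ball. Apply Lemma \ref{lem:ends} with a small $\eta\le\delta/2$, to be fixed in the proof of Claim 2, and set
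$$\cI=\sum_i\chi_iI_i,\qquad\alpha=\alpha(\eps^2h),\qquad A_0=\cI+\chi\alpha .$$
The form $A_0$ defines a connection on an $\SU(2)$-bundle over $X$ that is trivialized away from the $x_i$. We write all forms in this trivialization. Near $x_i$,
\begin{equation}\label{eq:Ibounds}
|I_i|\le\frac{C\eps^2}{r(r^2+\eps^2)},\qquad|F_{I_i}|\le\frac{C\eps^2}{(r^2+\eps^2)^2}.
\end{equation}

\medskip
\noindent\emph{Claim 1: $\|A_0\|_{L^2_{-\delta}}\le C\eps$ and $\|F^+_{A_0}\|_{L^2_\delta}\le C\eps^2|\log\eps|^{1/2}$.}

\medskip
Let $\gamma_i$ be the characteristic function of the ball of radius $\eps^{1/2}$ about $x_i$, and let $\gamma_0=1-\sum_{i\ge1}\gamma_i$.

\medskip
\noindent\emph{Claim 2: There are linear operators $Q$ and $R$ on $L^2_\delta(\Lambda^+\otimes\fg)$, with $Q\xi$ an $L^2_{1,\delta}$ $1$-form on the glued bundle, such that}
$$d^+_{A_0}Q\xi=\xi+R\xi-\sigma p\gamma_0\xi,\qquad\|R\xi\|_{L^2_\delta}\le\tfrac12\|\xi\|_{L^2_\delta},$$
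$$\|Q\xi\|_{L^2_\delta}+\|Q\xi\|_{L^4_\delta}+\|d_{A_0}Q\xi\|_{L^2_\delta}\le C\|\xi\|_{L^2_\delta}.$$
\emph{They are equivariant in $(y,h)$. For fixed $\eps$ and $\xi$, the forms $Q\xi\in L^4_\delta$, $R\xi\in L^2_\delta$ and $F^+_{A_0}\in L^2_\delta$ are continuous in $(y,h)$.}

\medskip
We first deduce the theorem from the claims. We have $\|a\wedge a'\|_{L^2_\delta}\le C\|a\|_{L^4_\delta}\|a'\|_{L^4_\delta}$. So for small $\eps$ the map
$$\xi\longmapsto-F^+_{A_0}-R\xi-(Q\xi\wedge Q\xi)^+$$
is a contraction, with constant $3/4$, of a fixed small ball in $L^2_\delta$. Its fixed point $\xi$ is continuous and equivariant in $(y,h)$, and satisfies
\begin{equation}\label{eq:xi}
\|\xi\|_{L^2_\delta}\le4\|F^+_{A_0}\|_{L^2_\delta}\le C\eps^2|\log\eps|^{1/2}.
\end{equation}
Set $a=Q\xi$ and $A=A_0+a$. Then $F_A^+=-\sigma p\gamma_0\xi$. We define
$$\Psi_\eps(y,h)=\eps^{-2}\,pF_A^+=-\eps^{-2}\,p\gamma_0\xi .$$
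This is continuous and satisfies (c).

To prove (b), fix $\omega\in\wH$ and write
$$F_A=d(\cI+a)+\cI\wedge\cI+F_{\chi\alpha}+[A_0\wedge a]+a\wedge a .$$
We integrate each term against $\omega$. The first term contributes zero. Indeed, $\omega$ is closed and bounded, $\cI+a$ lies in $L^2_\delta$, and its derivative is integrable; cutting off at distance $s$ from the $x_i$ costs at most $Cs\|\cI+a\|_{L^2}$, which tends to $0$ with $s$. For the second term, rescale by $\eps\lambda_i$ about $x_i$. Since $|I|^2$ is integrable on $\R^4$, dominated convergence and \eqref{eq:moment} give
$$\eps^{-2}\int_X\omega\wedge\cI\wedge\cI\longrightarrow2\pi^2\sum_i\lambda_i^2\rho_i\,\omega(x_i),$$
uniformly on $K$. For the third term, we have
\begin{equation}\label{eq:end}
F_{\chi\alpha}=d\chi\wedge\alpha+(\chi^2-\chi)\,\alpha\wedge\alpha+\chi F_\alpha,\qquad\|\chi F_\alpha^+\|_{L^2_\delta}\le C\eps^4 .
\end{equation}
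The estimate holds by (E2), because $|F_\alpha^+|\le Ce^{-\mu t}|F_\alpha|$ by (E1), and $\delta+2\eta<\mu$. By (E3), the third term therefore contributes $\eps^2(Lh)(\omega)+O(\eps^4)$. The last two terms contribute at most
$$C\big(\|A_0\|_{L^2_{-\delta}}+\|a\|_{L^2_\delta}\big)\|a\|_{L^2_\delta}\le C\eps^3|\log\eps|^{1/2}.$$
This proves (b).

For (a), suppose $\Psi_\eps(y,h)=0$, so that $F_A^+=0$. A locally $L^2_1$ ASD connection is smooth in Uhlenbeck's local Coulomb gauges, and the transition functions between these gauges are then smooth (\cite{U}, \cite[Section 4.4]{DK}). Thus $A$ defines a smooth ASD connection on an $\SU(2)$-bundle over $X$.

Since $F_{A_0}\in L^2$ and $\alpha$ is bounded, $a\mapsto\int_X\mathrm{tr}(F_{A_0+a}\wedge F_{A_0+a})$ is continuous on $L^2_1$. It is constant on compactly supported smooth forms, hence constant. At $a=0$, each ball contributes $8\pi^2$ and the end contributes $0$, by (E1). So $A$ has charge $\ell$.

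Finally, $\|F_A-F_{A_0}\|_{L^2}\to0$ by Claim 2 and \eqref{eq:xi}. On the ball of radius $\eps$ about $x_1$ we have $F_{A_0}=F_{I_1}$. By scale invariance, its $L^2$-distance from the forms of pointwise rank at most one is bounded below. The curvature of a reducible connection has rank at most one, so $A$ is irreducible for small $\eps$.

\medskip
It remains to prove the claims. The first bound in Claim 1 follows from \eqref{eq:Ibounds} and (E2). For the second, note that $g$ differs from the Euclidean metric by $O(r^2)$ in normal coordinates. For $r\le r_0$ we therefore have $|F^+_{A_0}|\le Cr^2\eps^2(r^2+\eps^2)^{-2}$, whose $L^2$-norm is $O(\eps^2|\log\eps|^{1/2})$. On the annuli $r_0\le r\le2r_0$ the curvature is $O(\eps^2)$. The end contributes $O(\eps^2)$, by \eqref{eq:end}.

For Claim 2, choose cutoff functions that are fixed functions of $\log r/\log\eps$ near the $x_i$, as follows. For $i\ge1$, $\beta_i$ equals $1$ for $r\le\eps^{1/2}$ and vanishes for $r\ge\eps^{1/4}$. The function $\beta_0$ vanishes within distance $\eps^{3/4}$ of the points $x_i$, and equals $1$ at distance $\eps^{1/2}$ or more from all of them. Then $\beta_i\gamma_i=\gamma_i$ and $\|d\beta_i\|_{L^4}\le C|\log\eps|^{-3/4}$ for all $i\ge0$.

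Let $P_i$ be the right inverse of the Euclidean operator $d^+_{I_i}$ obtained by dilating and rotating $P$. A superscript $e$ denotes the Euclidean self-dual part. Set
$$a_0=P_0\gamma_0\xi,\qquad a_i=P_i(\gamma_i\xi)^e\quad(i\ge1),\qquad Q\xi=\sum_{i\ge0}\beta_ia_i .$$
For $i\ge1$ we have $A_0=I_i$ on the support of $\beta_i$, and $\beta_0=1$ on $\Omega'$. So by \eqref{eq:P0} the identity in Claim 2 holds with
$$R\xi=\sum_{i\ge0}(d\beta_i\wedge a_i)^++\beta_0[A_0\wedge a_0]^++\sum_{i\ge1}\beta_i\big((d_{I_i}a_i)^+-\gamma_i\xi\big).$$
By H\"older's inequality and \eqref{eq:P}, the first sum has norm at most $C|\log\eps|^{-3/4}\|\xi\|$. We have $\|\beta_0\cI\|_{L^4}\le C\eps^{1/2}$ by \eqref{eq:Ibounds}, and $|\alpha|\le\eta$. So the middle term has norm at most $(C\eps^{1/2}+C_0\eta)\|\xi\|$, where $C_0$ depends only on $P_0$. In the last sum, the form $d_{I_i}a_i-\gamma_i\xi$ is ASD for the Euclidean metric. Its $g$-self-dual part is therefore smaller by a factor $O(r^2)=O(\eps^{1/2})$ on the support of $\beta_i$, and \eqref{eq:P} bounds the sum by $C\eps^{1/2}\|\xi\|$. Fixing $\eta\le1/(4C_0)$ gives $\|R\|\le1/2$ for small $\eps$. The same estimates give the bounds on $Q$.

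The construction is symmetric in the points and commutes with constant gauge transformations. The operators $Q$ and $R$ are built from the fixed bounded operators $P_0$, $P$ and $d_IP$ by changes of coordinates, rotations and multiplications. For fixed $\eps$, each of these operations is strongly continuous in $(y,h)$. The continuity of $F^+_{A_0}$ follows from Lemma \ref{lem:ends} and dominated convergence.
\end{proof}

\section{Zeros of the obstruction map}\label{sec:zeros}

\subsection{Zeros of non-zero degree}

Fix a subspace $H\subseteq\wH$ of dimension $b$, and let $\ev_x\colon H\to\R^3$ be evaluation at $x\in\Omega$. For a tuple $\mathbf x=(x_1,\dots,x_\ell)$ of points of $\Omega$, not necessarily distinct, define
$$\Phi_{\mathbf x}\colon\cC^\ell\longrightarrow\Hom(H,\R^3),\qquad(M_i)\longmapsto\sum_iM_i\circ\ev_{x_i}.$$
Call $\mathbf x$ \emph{essential} if there are a closed ball $D^n$ and continuous maps $\varphi\colon D^n\to\cC^\ell$ and $\psi\colon D^n\to\R^{n-3b}$ such that $(\Phi_{\mathbf x}\circ\varphi,\psi)$ has no zero on $\partial D^n$ and has non-zero degree. When $b=0$ we allow $n=0$, and every tuple is essential.

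\begin{proposition}\label{prop:essential}
For every $\ell\ge b+1$ there is an essential $\ell$-tuple of distinct points.
\end{proposition}

The proof places two or three instantons at each of several sites. We begin with the local models that describe a single site.

Let $E\subseteq\R^3$ be a subspace, and let $s\colon\cC^k\to\Hom(E,\R^3)$ be the restriction to $E$ of the sum of the $k$ matrices. A \emph{model of size $k$} at $Z\in\Hom(E,\R^3)$ consists of a submanifold $\Sigma\ni Z$ of $\Hom(E,\R^3)$, and a continuous map $\varphi$ from a neighborhood of $0$ in $\R^{\dim\Sigma}$ to $\cC^k$. We require that $s\circ\varphi$ take values in $\Sigma$, and that $0$ be an isolated preimage of $Z$ with non-zero local degree. We call $T_Z\Sigma$ the \emph{tangent space} of the model. A single element of $\cC$ is a model of size one with tangent space $0$.

\begin{lemma}\label{lem:criterion}
Suppose we are given points $y_j\in\Omega$, subspaces $E_j'\supseteq\ev_{y_j}(H)$, and models of size $k_j$ at $Z_j\in\Hom(E'_j,\R^3)$ with tangent spaces $T_j$. Assume that
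$$\sum_jZ_j\circ\ev_{y_j}=0\qquad\text{and}\qquad\sum_jT_j\circ\ev_{y_j}=\Hom(H,\R^3).$$
Then the tuple in which each $y_j$ is repeated $k_j$ times is essential.
\end{lemma}

\begin{proof}
The map $(Z'_j)\mapsto\sum_jZ'_j\circ\ev_{y_j}$ on $\prod_j\Sigma_j$ vanishes at $(Z_j)$ and is a submersion there. Complete it to a local coordinate system centered at that point, and compose with $\prod_j(s\circ\varphi_j)$. The result has an isolated zero whose local degree is, up to sign, the product of the local degrees of the models.
\end{proof}

Write $\R^3=\R e_1\oplus\C$, using the complex coordinate $v_2+\sqrt{-1}\,v_3$. A linear map $\R^3\to\R^3$ is then a pair $(u,u')\in\R^3\oplus\C^3$, acting by $v\mapsto(u\cdot v,\,u'\cdot v)$ with the bilinear dot product. For $0\ne n\in\R^3$, let $Z(n)=(n,0)$, a matrix of rank one. Let
$$\Pi(n)=\mathrm{span}_\C(n,\ e+\sqrt{-1}\,e')\subseteq\C^3,$$
where $(n/|n|,e,e')$ is a positively oriented orthonormal basis. This plane depends only on $n/|n|$, and does so continuously. The following facts are immediate:
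\begin{equation}\label{eq:Pi}
\Pi(n)+\Pi(-n)=\C^3,\qquad\Pi(n)\cap\R^3=\R n,\qquad\Pi(n)\cdot v\ne0\ \text{ for }0\neq v\in\R^3 .
\end{equation}

\begin{lemma}\label{lem:models}\mbox{}
\begin{itemize}
\item[(a)] At $Z(n)$ there is a model of size two with tangent space $\R^3\oplus\Pi(n)$.
\item[(b)] At $Z(n)$ there is a model of size three with tangent space $\R^3\oplus\C^3$.
\item[(c)] If $\dim E=2$, then at every non-zero $Z\in\Hom(E,\R^3)$ there is a model of size two with tangent space $\Hom(E,\R^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), we may scale and multiply on the right by a rotation, and so assume $n=2e_1$. Then $Z(n)=1+J$ with $J=\mathrm{diag}(1,-1,-1)$.

(a) The derivative of $s\colon\cC^2\to\Hom(\R^3,\R^3)$ at $(1,J)$ has image
$$T=\R\cdot 1+\mathfrak{so}(3)+\R J+\mathfrak{so}(3)J.$$
This consists of the matrices whose lower right $2\times2$ block is complex linear, so $T=\R^3\oplus\Pi(n)$. Let $\varphi$ parametrize a $7$-dimensional slice through $(1,J)$ on which $s$ is an embedding, and let $\Sigma$ be the image of the slice.

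(b) For $q\in\mathbb H$, let $m(q)$ be the map $v\mapsto qv\bar q$ on $\mathrm{Im}\,\mathbb H$. This is quadratic in $q$, and $m\colon\mathbb H\setminus0\to\cC$ is a double cover with $m(1)=1$ and $m(i)=J$. Lift the map $\varphi$ of (a) to $(q_1(\tau),q_2(\tau))$ near $(1,i)$, where $\tau\in\R^7$. For $\zeta\in\C=\R+\R i$, consider
$$f(\tau,\zeta)=m(q_1(\tau))+m(q_2(\tau))+m(\zeta j)-Z(n).$$
The lower right block of $m(\zeta j)$ is the antilinear map $wj\mapsto\zeta^2\bar wj$. So in suitable linear coordinates on $T\oplus\C=\Hom(\R^3,\R^3)$,
$$f(\tau,\zeta)=\big(\tau+O(|\tau|^2+|\zeta|^2),\ \zeta^2+O(|\tau|^2)\big).$$
A small zero of a map of this form satisfies $|\tau|\le C|\zeta|^2$, hence $|\zeta|^2\le C|\zeta|^4$, and so is the origin. This remains true as the error terms are scaled to zero. Thus the origin is an isolated zero of $f$, of local degree $\pm2$.

The third quaternion $\zeta j$ vanishes at the origin, which is not allowed in a model. However, $m(q_1)+m(q_2)+m(q_3)$ is unchanged when $(q_1,q_2,q_3)$ is multiplied by a real orthogonal $3\times3$ matrix. Use a fixed such matrix, none of whose rows is $(0,0,\pm1)$. All three quaternions are then non-zero near the origin, and applying $m$ gives the required map to $\cC^3$.

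(c) Choose an orthonormal basis $e,e'$ of $E$, and identify $\Hom(E,\R^3)$ with $\C^3$ by $Z\mapsto Ze+\sqrt{-1}\,Ze'$. Restriction to $E$ maps $\cC$ homeomorphically onto the set of non-zero null vectors. We may further identify $\C^3$ with the space of binary quadratic forms so that the null vectors are the squares. Factor $Z=l_1l_2$ into linear forms, rescaled so that $l_1\ne\pm l_2$. For nearby $l_1',l_2'$,
$$l'_1l'_2=\Big(\frac{l'_1+l'_2}{2}\Big)^2+\Big(\frac{l'_1-l'_2}{2\sqrt{-1}}\Big)^2$$
is a sum of two non-zero squares. Let $l_2'$ vary freely, and let $l_1'$ vary in a complex affine line through $l_1$ that misses $0$. The product is then a holomorphic map between complex $3$-manifolds, with finite fiber over $Z$. Its local degree is therefore positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:essential}]
The degree is unchanged if we move the points slightly, or add points that carry fixed and sufficiently small labels in $\cC$. So it suffices to find an essential $(b+1)$-tuple, with repetitions allowed. We may assume $b\ge1$.

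Set $H_0=H$. As long as $H_{j-1}\ne0$, choose $y_j\in\Omega$ to maximize the dimension $r_j$ of $E_j=\ev_{y_j}(H_{j-1})$, and set $H_j=H_{j-1}\cap\ker\ev_{y_j}$. By Lemma \ref{lem:uc} this ends with some $H_m=0$, and $r_j\ge2$ unless $\dim H_{j-1}=1$. Thus
$$3\ge r_1\ge\dots\ge r_m\ge1,\qquad\sum_jr_j=b,\qquad r_j\ge2\ \text{ for }j<m .$$
Let $\ev_y^*\colon\R^3\to H^*$ be the transpose of $\ev_y$, extended complex linearly when needed, and let $F_j\subseteq H^*$ be the annihilator of $H_j$. Then $\ev^*_{y_j}$ maps $\R^3$ into $F_j$, and the induced map to $F_j/F_{j-1}$ is surjective with kernel $E_j^\perp$. In particular,
\begin{equation}\label{eq:sum}
H^*=\bigoplus_{j=1}^m\ev^*_{y_j}(E_j).
\end{equation}
For each $j$, choose a non-zero $\theta_j\in H$ that is annihilated by all the summands except the $j$th. The $\theta_j$ are linearly independent.

Given a further point $y_0$ and $n_0\in\R^3$, there are unique $n_j\in E_j$ with $\sum_{j=0}^m\ev_{y_j}^*n_j=0$. Equivalently,
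\begin{equation}\label{eq:relation}
\sum_{j=0}^mZ(n_j)\circ\ev_{y_j}=0,
\end{equation}
where $Z(0)=0$. Moreover, $n_j\ne0$ whenever $n_0\cdot\theta_j(y_0)\ne0$.

We have $\Hom(H,\R^3)=H^*\oplus(H^*\otimes\C)$. A model from Lemma \ref{lem:models}(a) or (b) at $y_j$ contributes $\ev^*_{y_j}(\R^3)$ to the first summand. To the second it contributes $\ev^*_{y_j}\Pi(n_j)$ or $\ev^*_{y_j}(\C^3)$, respectively. We shall use the following observation.

\medskip
\noindent$(*)$ \emph{If $r_j\ge2$ and $0\ne n_j\in E_j$, then the model of size $r_j$ at $Z(n_j)$ surjects onto $(F_j/F_{j-1})\otimes\C$.}

\medskip
\noindent This is clear for $r_j=3$. For $r_j=2$, the kernel $E_j^\perp\otimes\C$ is spanned by a real vector orthogonal to $n_j$, and so is complementary to $\Pi(n_j)$ by \eqref{eq:Pi}.

There are now three cases.

\medskip
\noindent\emph{Case 1: $r_m=1$.} Here $\theta_m$ spans $H_{m-1}$. By Lemma \ref{lem:uc}, we can choose $y_0$ so that $\theta_m(y_0)$ is non-zero and is independent of $\theta_j(y_0)$ for each $j<m$. Choose a non-zero $n_0$ that is orthogonal to $\theta_m(y_0)$, but not to any other $\theta_j(y_0)$. Then $n_m=0$, and $n_j\ne0$ for $j<m$.

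Discard $y_m$. Use the model of size two at $Z(n_0)$, and the model of size $r_j$ at $Z(n_j)$ for $1\le j<m$. By $(*)$, the latter models span $F_{m-1}$ and $F_{m-1}\otimes\C$. Since $\theta_m(y_0)\ne0$, the last fact in \eqref{eq:Pi} shows that the model at $y_0$ supplies the remaining dimension in each summand. By \eqref{eq:relation}, Lemma \ref{lem:criterion} applies. The total size is $2+(b-1)=b+1$.

\medskip
\noindent\emph{Case 2: $r_1=3$ and $r_m\ge2$.} The pairs $(y_0,n_0)$ with $n_0\cdot\theta_j(y_0)\ne0$ for all $j$ are dense, by Lemma \ref{lem:uc}. Choose a sequence of such pairs converging to $(y_1,n)$, where $n\ne0$. Since $E_1=\R^3$, we have $n_1\to-n$. After passing to a subsequence, each $n_j/|n_j|$ converges to a unit vector in $E_j$.

Use the models of size two at $Z(n_0)$ and $Z(n_1)$, and the model of size $r_j$ at $Z(n_j)$ for $j\ge2$. They span $H^*$ by \eqref{eq:sum}. Whether they span $H^*\otimes\C$ is an open condition on $y_0$ and the directions $n_j/|n_j|$. This condition holds in the limit: the first two models give $\ev^*_{y_1}(\Pi(n)+\Pi(-n))=F_1\otimes\C$, and $(*)$ deals with the remaining quotients. So Lemma \ref{lem:criterion} applies far along the sequence. The total size is $4+(b-3)=b+1$.

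\medskip
\noindent\emph{Case 3: $r_j=2$ for all $j$.} By the maximality of $r_1$, we have $\ev_{y_j}(H)=E_j$ for every $j$. Hence $\theta_j(y_i)=0$ for $1\le i\le m$ with $i\ne j$. Choose $y_0$ with $\theta_j(y_0)\ne0$ for all $j$. By \eqref{eq:sum}, there are $Z_j\in\Hom(E_j,\R^3)$ with
$$\ev_{y_0}+\sum_{j=1}^mZ_j\circ\ev_{y_j}=0.$$
Evaluating on $\theta_j$ shows that $Z_j\ne0$. Use the single matrix $1\in\cC$ at $y_0$, and the model of Lemma \ref{lem:models}(c) at each $Z_j$. These span, by \eqref{eq:sum}. The total size is $1+2m=b+1$.
\end{proof}

\subsection{A Borsuk--Ulam theorem}\label{sec:BU}

Define closed manifolds with free $\SO(3)$-actions by
$$K_0=\SO(3),\qquad K_{k+1}=(S^3\times K_k\times K_k)\big/\big((u,\kappa_1,\kappa_2)\sim(-u,\kappa_2,\kappa_1)\big).$$
The action is by left multiplication on $K_0$, and is diagonal on $K_k\times K_k$.

Identify $\Omega$ with the open unit ball in $\R^4$. There are continuous equivariant maps $K_k\to Y_{2^k}$, defined recursively. The element $\rho\in K_0$ gives one point at the origin, with label $\rho$. For $(u,\kappa_1,\kappa_2)$, shrink the positions in the configurations $\kappa_1$ and $\kappa_2$ by a factor of $4$, and translate them by $u/2$ and $-u/2$ respectively, keeping the labels.

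Let $B_k=K_k/\SO(3)$, and let $V_k\to B_k$ be the associated $3$-plane bundle. Set $d_k=2^{k+1}-2$, so that $d_{k+1}=2d_k+2$ and $\dim B_k=3d_k$.

\begin{proposition}\label{prop:BU}
The class $w_3(V_k)^{d_k}\in H^{3d_k}(B_k;\mathbb Z/2)$ is non-zero.
\end{proposition}

\begin{proof}
We must show that the direct sum $d_kV_k$ has odd Euler number. This is trivial for $k=0$. For $k\ge1$, let $\cL$ denote the tautological line bundle on $\R P^3=S^3/\pm1$, and also its pull-back to $B_k$. Sections of $V_k$ and of $V_k\otimes\cL$ are the equivariant maps $S^3\times K_{k-1}\times K_{k-1}\to\R^3$ that are even and odd, respectively, under the involution.

\medskip
\noindent\emph{Claim: Both $2V_1$ and $2(V_1\otimes\cL)$ have odd Euler number.}

\medskip
Sections of these two bundles are given by restricting $\rho_1+\rho_2$ and $\rho_1-\rho_2$ to $\mathrm{span}(e_1,e_2)$. They vanish exactly where $\rho_2=\rho_1J$, with $J=\mathrm{diag}(-1,-1,1)$ in the first case and $J=1$ in the second. Each zero set is a copy of $\R P^3$ in $B_1$. Use the normal coordinate $\nu\in\mathfrak{so}(3)=\R^3$ defined by $\rho_2=\rho_1J\exp\nu$. The derivative of the section is injective in $\nu$. The Euler number is therefore that of the quotient of our bundle by the normal bundle of $\R P^3$.

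Along the zero set, the involution acts by $J$ on the fiber of $V_1$, in the frame $\rho_1$. It acts on $\nu$ by $-J$. In the first case the bundle is $4\cL\oplus\R^2$ and the normal bundle is $\cL\oplus\R^2$. In the second case they are $6\cL$ and $3\cL$. In both cases the quotient has total Stiefel--Whitney class $(1+w_1(\cL))^3$, and $w_1(\cL)^3\ne0$ on $\R P^3$. This proves the claim, and with it the case $k=1$.

Now suppose the proposition holds for some $k\ge1$. Write $d=d_k$ and $V=V_{k+1}$. The number $d+2=2^{k+1}$ is divisible by $4$, and $4\cL$ is trivial on $\R P^3$ by quaternion multiplication. Hence
$$(2d+2)V\;\cong\;dV\,\oplus\,d(V\otimes\cL)\,\oplus\,2(V\otimes\cL).$$
Let $f\colon K_k\to(\R^3)^d$ be an equivariant map transverse to zero. By the inductive hypothesis, its zero set consists of an odd number of orbits. The pair
$$\big(f(\kappa_1)+f(\kappa_2),\ f(\kappa_1)-f(\kappa_2)\big)$$
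is a transverse section of the first two summands. Its zero set has one component for each unordered pair of these orbits.

A pair of distinct orbits gives a copy of $S^3\times\SO(3)$, on which $V$ and $\cL$ are trivial. A pair of equal orbits gives a copy of $B_1$, on which the last summand is $2(V_1\otimes\cL)$. The Euler number of $(2d+2)V$ is that of the last summand over the zero set, so it is odd by the claim.
\end{proof}

\section{Existence results}\label{sec:exist}

\subsection{A general existence theorem and the proof of Theorem \ref{thm:A}}

For an admissible $W$, set
$$b(W)=b^+(X)+\dim\Big\{c\in\mathcal K\ \Big|\ \int_Nc\wedge w=0\text{ for all }w\in W\Big\}.$$

\begin{theorem}\label{thm:general}
Let $W$ be admissible. Then $X$ admits an irreducible instanton of charge $\ell$ for every integer $\ell\ge b(W)+1$, and for every power of two $\ell\ge b(W)/2+1$.
\end{theorem}

\begin{proof}
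Let $H\subseteq\wH$ consist of the forms with $\int_N\omega\wedge w=0$ for all $w\in W$. By Section \ref{sec:linear}, its dimension $b$ is at most $b(W)$. Choose a subspace $W'\subseteq W$ that this pairing maps isomorphically onto the annihilator of $H$ in $\wH^*$. A choice of complement to $H$ gives an equivariant splitting
$$\Hom(\wH,\fg)=\Hom(H,\fg)\oplus(W'\otimes\fg),$$
in which the first projection is restriction, and $Lh=(0,h)$ for $h\in W'\otimes\fg$. Write $2\pi^2\Phi=(\Phi_1,\Phi_2)$. Given a compact $K\subseteq Y_\ell$, let $D'\subseteq W'\otimes\fg$ be a closed ball about $0$ of radius greater than $\max_K|\Phi_2|$. By Theorem \ref{thm:glue}, it suffices to choose $K$ so that $\Psi_\eps$ has a zero on $K\times D'$ for small $\eps$.

Suppose first that $\ell\ge b+1$. Take $\mathbf x$, $\varphi$ and $\psi$ from Proposition \ref{prop:essential}. Regard $\varphi$ as a map $D^n\to Y_\ell$, and let $K$ be its image. For $0\le s\le1$, the map
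$$(z,h)\longmapsto\big(\Phi_1(\varphi(z)),\ s\,\Phi_2(\varphi(z))+h,\ \psi(z)\big)$$
has no zero on the boundary of $D^n\times D'$. At $s=0$ it has non-zero degree. At $s=1$ it is the uniform limit of $(\Psi_\eps(\varphi(z),h),\psi(z))$. So the latter map has a zero for small $\eps$.

Now suppose $\ell=2^k\ge b/2+1$, so that $b\le d_k$. Let $K$ be the image of $K_k$. The quotient $(K_k\times D')/\SO(3)$ is the disk bundle of $rV_k$, where $r=\dim W'$. By Theorem \ref{thm:glue}(c), $\Psi_\eps$ defines a section of $bV_k\oplus rV_k$ over it. For small $\eps$, the straight-line homotopy from this section to $(0,h)$ has no zero on the boundary. The mod $2$ relative Euler class of $\Psi_\eps$ is therefore the product of $w_3(V_k)^b$ with the Thom class of $rV_k$. This is non-zero, by Proposition \ref{prop:BU} and the Thom isomorphism. Hence $\Psi_\eps$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
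The space $W=0$ is admissible, and has $b(W)=b^+(X)+b^0(X)$. This proves Theorem \ref{thm:B}, and also the first part of Theorem \ref{thm:A} when $b^0(X)=0$.

If $b^0(X)\ge1$, then by Poincar\'e duality some closed $1$-form supported on a single component of $N$ pairs non-trivially with $\mathcal K$. Its span $W$ satisfies (W1), and $b(W)=b^+(X)+b^0(X)-1$.

Under the last hypothesis of Theorem \ref{thm:A}, let $W$ be the space of all harmonic $1$-forms on $N$. Each component satisfies (W1) or (W2), and $b(W)=b^+(X)$ by Poincar\'e duality.
\end{proof}

\begin{remark}
Taking $W=0$ shows that for $\ell\ge b^+(X)+b^0(X)+1$ the instanton can be chosen to differ from the trivial connection on the end by a form in $L^2_{1,\delta}$.
\end{remark}

\subsection{The modified equation}\label{sec:mASD}

For the modified ASD equation of \cite{MMR}, no correction to $b^+$ is needed. Let $N$ be arbitrary, and let $W$ be its space of harmonic $1$-forms. Define $\alpha(h)$ as in case (W2), but use the flow of $\beta\,\Xi$, where $\beta$ is an invariant cutoff function on $\cZ$ equal to $1$ near $0$. Let $\chi'(t)$ vanish for $t\le1$ and equal $1$ for $t\ge2$. In the notation of Section \ref{sec:glue}, the \emph{modified ASD equation} for $A=A_0+a$ is
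$$F_A^+=\chi'F^+_\alpha .$$
It is solved for $b^+(X)\le1$ in \cite[Theorem C]{DH}, in function spaces somewhat different from ours.

\begin{proposition}
Suppose the support of $\beta$ is sufficiently small. Let $\ell\ge b^+(X)+1$, or let $\ell\ge b^+(X)/2+1$ be a power of two. Then the modified ASD equation has an irreducible solution $A_0+a$, where $A_0$ is glued from $\ell$ standard instantons and $a\in L^2_{1,\delta}$.
\end{proposition}

\begin{proof}
Flow lines of $\beta\,\Xi$ cannot leave the support of $\beta$, so the proof of (E2) and (E3) applies. In Theorem \ref{thm:glue}, property (E1) was used only to compute the charge and to obtain the estimate in \eqref{eq:end}. Replace $F^+_{A_0}$ and $F_A^+$ throughout by their differences with $\chi'F_\alpha^+$. The form to be estimated in \eqref{eq:end} becomes $(\chi-\chi')F^+_\alpha$, which is supported in $t\le2$ and is $O(\eps^4)$ by (E2). The rest of the proofs of Theorems \ref{thm:glue} and \ref{thm:general} is unchanged, and $b(W)=b^+(X)$.
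\end{proof}

\section{Sharpness of the bounds}

\subsection{A manifold with no instanton of charge one}

Let $X$ be the minimal resolution of $(\R\times T^3)/\pm1$. It is simply connected, and has one end, with $N=T^3$. Its real second homology has a basis of three tori in $N$ and eight disjoint $(-2)$-spheres. Thus $b^+(X)=0$ and $b^0(X)=3$, and the signature is $-8$.

Biquard and Minerbe \cite[Section 1]{BM} construct hyperk\"ahler metrics on $X$ that are asymptotic to a flat cylinder. The convergence is exponential, with all derivatives, at the rate of the smallest positive eigenvalue of $*d$ on $T^3$; see \cite[Section 2]{CC}. This is the rate required in \cite{DH}. Fix such a metric.

\begin{proposition}\label{prop:ALH}
Every non-flat ASD $\SU(2)$-connection of finite energy on $X$ has energy at least $16\pi^2$.
\end{proposition}

\begin{proof}
Let $A$ be such a connection, on a rank two bundle $E$, with energy $8\pi^2\ell$. The positive spinor bundle $S^+$ is trivialized by parallel sections, and the scalar curvature is zero. So for any unitary connection $B$, the Weitzenb\"ock formula shows that an $L^2_1$ solution of $D^+_B\phi=0$ satisfies
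\begin{equation}\label{eq:W}
\int_X|\nabla_B\phi|^2\le C\int_X|F_B^+|\,|\phi|^2 .
\end{equation}
We shall modify $A$ so that its Dirac operator becomes Fredholm but remains injective.

Choose $T\ge1$ so that $A$ is not flat on $X_T=\{t\le T\}$. An $\SU(2)$-bundle with a non-zero parallel section is flat. Hence there is $c>0$ such that, for all sections $\phi$ of $S^+\otimes E$,
\begin{equation}\label{eq:gap}
\int_{X_T}|\nabla_A\phi|^2\ge c\int_{X_T}|\phi|^2 .
\end{equation}

Since the energy is finite, Uhlenbeck's compactness theorem gives $T_n\to\infty$ with the following property. After gauge transformations, the restrictions of $A$ to the bands $U_n=[T_n,T_n+1]\times T^3$ converge smoothly to the pull-back of a flat connection $\Gamma$ on $T^3$. Interpolating over $U_n$, we obtain connections $A_n$ that equal $A$ for $t\le T_n$ and $\Gamma$ for $t\ge T_n+1$. They satisfy
$$\sup_{U_n}|F_{A_n}|\longrightarrow0,\qquad\ell_n=\frac1{8\pi^2}\int_X\mathrm{tr}(F_{A_n}\wedge F_{A_n})\longrightarrow\ell .$$

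The connection $\Gamma$ is a sum of two flat line bundles. Choose a small constant real $1$-form $\vartheta$ on $T^3$ so that both summands of $\Gamma+\sqrt{-1}\,\vartheta$ have non-trivial holonomy. Let $B_n$ be the $\mathrm U(2)$-connection $A_n+\sqrt{-1}\,\chi\vartheta$. The form $F^+_{B_n}$ is supported in $X_T\cup U_n$. It is $O(|\vartheta|)$ on $X_T$, and tends to zero uniformly on $U_n$.

If $\vartheta$ is small enough, then \eqref{eq:gap} holds for $B_n$ with constant $c/2$, and $C|F_{B_n}^+|\le c/4$ on $X_T$. Fix such a $\vartheta$. The limit $\Gamma+\sqrt{-1}\,\vartheta$ has no parallel section, so an inequality like \eqref{eq:gap} also holds for $B_n$ on $U_n$, with a constant independent of large $n$. Now \eqref{eq:W} shows that $D^+_{B_n}$ is injective for large $n$.

The limiting Dirac operator on $T^3$ is twisted by non-trivial flat line bundles. It is therefore invertible, with symmetric spectrum, so $D^+_{B_n}$ is Fredholm and the eta invariant vanishes. The eta invariant of the signature operator vanishes too, since $T^3$ has an orientation-reversing isometry. The Atiyah--Patodi--Singer theorem \cite{APS} thus gives $\int_Xp_1=3\cdot(-8)$. The twist does not change the integral of the Chern character, because $\mathrm{tr}\,F_{A_n}=0$ and $(d\chi\wedge\vartheta)^2=0$. Hence
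$$0\ge\mathrm{ind}\,D^+_{B_n}=-\frac2{24}\int_Xp_1-\ell_n=2-\ell_n .$$
Letting $n\to\infty$ gives $\ell\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Proposition \ref{prop:ALH} excludes charge $1$. In Theorem \ref{thm:A} we have $b=2$, so (i) gives every $\ell\ge3$ and (ii) gives $\ell=2$.

(b) The stated ranges follow from Theorem \ref{thm:B}, using the power of two $\ell=2$ when $b^+=2$. Their sharpness follows from classical examples. There is nothing to prove for $b^+=0$.

For $b^+=1$, take $\C P^2$ with the Fubini--Study metric. An irreducible instanton of charge $1$ would define a stable bundle with holomorphic Euler characteristic $1$. This is impossible, since stability forces $h^0=h^2=0$.

For $b^+=2$, take a generic metric on $\C P^2\#\C P^2$. By \cite{FU}, the irreducible instantons of charge $1$ form a manifold of dimension $8-3(1+b^+)=-1$, so there are none.

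For $b^+=3$, take a hyperk\"ahler K3 surface. By \eqref{eq:W}, the operator $D_A^+$ of an irreducible instanton is injective. Its index is $4-\ell$, so $\ell\ge4$.
\end{proof}

\subsection{What remains open}\label{sec:open}

For a generic metric on a closed, simply connected manifold, the dimension formula forces $\ell\ge\frac38(b^++1)$. The optimal threshold for all metrics therefore lies between $\frac38(b^++1)$ and $b^++1$. We have not determined it for any $b^+\ge4$.

For generic metrics on closed manifolds one can say more. Irreducible instantons are then regular \cite{FU}, and grafting onto a regular instanton raises the charge by one \cite{D86}. So Theorem \ref{thm:B} yields every charge from the least power of two that is at least $b^+/2+1$. For arbitrary metrics, the instantons obtained from Proposition \ref{prop:BU} may be obstructed, and we do not know whether the charges between that power of two and $b^++1$ always occur.

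Finally, Theorem \ref{thm:C}(a) shows that the correction term in Theorem \ref{thm:A} cannot be dropped. It does not identify the optimal dependence on $b^0(X)$.

\end{document}
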